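# The Markov length of quantum spin chains and the spreading of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional mutual information of the Gibbs state of a finite-range spin chain is bounded from both sides by a Laplace transform of the out-of-time-order commutator. This gives a formula for the Markov length at every temperature. It follows that the decay is not superexponential for almost every interaction, nor for the Heisenberg chain, and that linear growth of the Markov length in the inverse temperature cannot be improved. The Markov lengths of the XX and Ising chains are computed explicitly.

**Keywords:** conditional mutual information, Gibbs state, Markov length, operator spreading

## 1. Introduction

Let a spin chain be divided into three consecutive parts $A$, $B$, $C$. The conditional mutual information of a state is
$$I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC),\tag{1.1}$$
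where $S$ is the von Neumann entropy. For Gibbs states of commuting interactions it vanishes as soon as $B$ is longer than the interaction range [1]. In general it controls how well $A$ can be recovered by acting on $B$ alone [2]. The scale on which it decays with $n=|B|$ is called the Markov length [3].

Upper bounds for (1.1) in Gibbs states have been studied extensively. Kato and Brandão [4] obtained the bound $e^{-c\sqrt n}$ for chains. Kuwahara [5] improved it to exponential decay on a length $O(\beta)$, where $\beta$ is the inverse temperature. Local versions in all dimensions are due to Chen and Rouzé [6] and Yang [7]. The global Markov property on a length $O(\beta)$ has now been proved in every dimension [8].

These results leave the true decay rate open, and even the question whether this rate is finite. The analogue of (1.1) built from the Belavkin–Staszewski entropy decays faster than any exponential [9]. The authors of [9] expect that (1.1) does not, and numerical tests reported in [5] point the same way. We know of no proof of this, and of no formula for the Markov length of an interacting lattice model.

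Here we identify the Markov length of every translation invariant finite-range chain. It equals the spatial decay length of the squared commutator of two local operators, integrated over time with the weight $e^{-2\pi|t|/\beta}$. The rate $2\pi/\beta$ is that of the chaos bound [10]. A related coincidence between a static entropic length and the butterfly velocity was found in holographic theories [11, 12]. We then show that superexponential decay occurs either at all temperatures or at none, and only for a null set of interactions. All the results are one-dimensional.

We use Petz's resolvent proof of the data processing inequality [13]. Its remainder was estimated in [14], and related to modular flows in [15]. For the upper bound we compare the Gibbs state with the state of the cut chain, as Yang did [7]. Formula (6.1) is a variant of an identity used by Hastings [16].

The main theorems are stated in section 2 and proved in sections 3–7. Section 8 treats two solvable chains.

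## 2. Notation and main theorems

Each site $x\in\mathbb Z$ carries the space $\mathbb C^q$. The interaction consists of self-adjoint operators $h_x$ supported on $[x,x+r]$, with $\|h_x\|\le J$. For a finite set $\Lambda$, let $H_\Lambda$ be the sum of those $h_x$ for which $[x,x+r]\subset\Lambda$. For a finite interval $\Lambda$ we write $H=H_\Lambda$ and
$$\rho=\frac{e^{-\beta H}}{\operatorname{Tr}e^{-\beta H}},\qquad O(t)=e^{itH}Oe^{-itH},\qquad \|Y\|_\rho^2=\operatorname{Tr}\rho\,Y^*Y .$$
We take $A=\Lambda\cap(-\infty,0]$, $B=[1,n]$ and $C=\Lambda\cap(n,\infty)$, with $n\ge r$. The letters $c$ and $K$ denote positive constants that do not depend on $\Lambda$, $n$, $t$ or the sites involved.

Let $\mathcal U_x$ be the set of the $q^2$ generalized Pauli unitaries at the site $x$. They span the operators at $x$, and the average of $WYW^*$ over $W\in\mathcal U_x$ is the normalized partial trace of $Y$ over $x$. Define
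$$Q(y,x;t)=\sum_{U\in\mathcal U_y,\ W\in\mathcal U_x}\big\|[U(t),W]\big\|_\rho^2,\qquad G(y,x)=\int_{\mathbb R}e^{-2\pi|t|/\beta}\,Q(y,x;t)\,dt .\tag{2.1}$$

**Theorem 2.1.** *Let $\beta>0$ and $0<\theta<1$. Then*
$$c\max_{y\in A,\ x\in C}G(y,x)\ \le\ I(A:C|B)\ \le\ K\Big(\sum_{y\in\Lambda\cap[1-r,r]}\ \sum_{x\in C}G(y,x)^{1/2}\Big)^{2-2\theta}.\tag{2.2}$$
*The constants depend only on $q,r,J,\beta,\theta$.*

The two inequalities are proved in sections 3 and 4.

As $\Lambda\uparrow\mathbb Z$, the dynamics converges and $\rho$ converges to the unique KMS state $\omega$ [17, §6.2]. We show in section 5 that $I(A:C|B)$ has a limit $I_n$, and that (2.2) passes to the limit. The Markov length $\xi(\beta)$ is defined by
$$\frac1{\xi(\beta)}=-\limsup_{n\to\infty}\frac1n\log I_n .$$
Thus $\xi=0$ means superexponential decay. The next three theorems concern the infinite chain, and all $h_x$ are translates of one operator $h$.

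**Theorem 2.2.** *For every $\beta>0$,*
$$\frac1{\xi(\beta)}=-\limsup_{n\to\infty}\frac1n\log G(0,n).\tag{2.3}$$
*Moreover, the following statements are equivalent.*

*(a) $\xi(\beta)=0$ for some $\beta>0$.*

*(b) $\xi(\beta)=0$ for all $\beta>0$.*

*(c) For every $L>0$, the quantity $R(n,Ln)$ decays superexponentially in $n$, where*
$$R(n,T)=\sup_{|t|\le T}\ \max_{U\in\mathcal U_0,\ W\in\mathcal U_n}\|[U(t),W]\|.$$

This theorem is proved in section 5.

*Remark.* Suppose that $Q(0,n;n/v)\ge e^{-o(n)}$ along a subsequence, as is expected inside the butterfly cone. Then (2.3) and (5.2) give $\xi\ge\beta v/2\pi$. Conversely, a bound $Q(0,n;t)\le Ke^{2\mu(v|t|-n)}$ gives $\xi\le\max(1/2\mu,\ \beta v/2\pi)$.

Let $|0\rangle,\dots,|q-1\rangle$ be a basis of $\mathbb C^q$. Consider the nearest-neighbour interaction
$$h^0=\sum_{j=1}^{q-1}\big(|0\,j\rangle\langle j\,0|+|j\,0\rangle\langle 0\,j|\big),$$
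which for $q=2$ is that of the XX chain.

**Theorem 2.3.** *Let $\mathcal S$ be a real vector space of interactions containing $h^0$, for instance the space of all interactions with given $q\ge2$ and $r\ge1$. Then for Lebesgue almost every $h\in\mathcal S$ one has $\xi(\beta)>0$ at all $\beta>0$.*

The proof occupies section 6.

For specific models we use a conservation law. Let $N_x|j\rangle=j|j\rangle$, and suppose that $h$ commutes with $N=\sum N_x$. The product state $|\emptyset\rangle$ with $N=0$ is an eigenvector of $H_\Lambda$, with eigenvalue $E_\Lambda$. In the sector $N=1$ of the infinite chain, the energy relative to $|\emptyset\rangle$ is a convolution. Its symbol $\varepsilon(k)$ is the magnon dispersion. Put $v_*=\max|\varepsilon'(k)|$.

**Theorem 2.4.** *Suppose that $v_*>0$. Then for every $\beta>0$ there is $K$ such that $I_n\ge e^{-Kn}$ for all large $n$. If in addition $H_\Lambda-E_\Lambda\ge\Delta N-\mathrm{const}$ for some $\Delta>0$ and all intervals $\Lambda$, then*
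$$\liminf_{\beta\to\infty}\frac{\xi(\beta)}\beta\ge\frac{v_*}{2\pi}.\tag{2.4}$$

The proof is given in section 7.

*Remark.* The first statement covers the Heisenberg and XXZ chains of any spin. The second covers the ferromagnet in any nonzero field. Hence the length $O(\beta)$ in [5, 8] is optimal even for interacting chains with a gapped product ground state.

## 3. The lower bound

We need Araki's estimate [18], which does not require translation invariance [19]. For every $b$ there is $K$ such that
$$\|e^{\zeta H}Oe^{-\zeta H}\|\le K\|O\|,\qquad|\operatorname{Re}\zeta|\le b,\tag{3.1}$$
whenever $O$ is supported on at most $2r$ consecutive sites.

Write $\rho\asymp\sigma$ if $c\rho\le\sigma\le K\rho$. We record two consequences of (3.1).

First, $U\rho U^*\asymp\rho$ for every single-site unitary $U$, and therefore
$$\|Y\,U(t)\|_\rho\le K\|Y\|_\rho .\tag{3.2}$$
Left multiplication by a unitary preserves $\|\cdot\|_\rho$.

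Second, let $V$ be the sum of the terms $h_x$ that straddle a given bond, and let $\sigma$ be the Gibbs state of $H-V$. The function $P(\zeta)=e^{-\zeta(H-V)}e^{\zeta H}$ solves $P'=P\,e^{-\zeta H}Ve^{\zeta H}$. The two partition functions agree up to a factor $e^{\pm\beta\|V\|}$. Gronwall's inequality for $P$ and $P^{-1}$ therefore gives
$$\|\sigma^{\zeta}\rho^{-\zeta}\|+\|\rho^\zeta\sigma^{-\zeta}\|\le K\quad(|\operatorname{Re}\zeta|\le b),\qquad\text{and in particular}\quad\rho\asymp\sigma.\tag{3.3}$$

In the next lemma $D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$.

**Lemma 3.1.** *Let $\rho,\sigma$ be any faithful states on a finite-dimensional space $\mathcal H_1\otimes\mathcal H_2$, with marginals $\rho_1,\sigma_1$. Put*
$$\delta=D(\rho\|\sigma)-D(\rho_1\|\sigma_1),\qquad u_\zeta=\sigma^{i\zeta}\rho^{-i\zeta},\qquad u'_\zeta=\sigma_1^{i\zeta}\rho_1^{-i\zeta}\otimes1 .$$
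*Let $\mathcal E$ be a linear map into the operators on $\mathcal H_1$ with $\mathcal E1=1$, and put $\varphi(\zeta)=u_\zeta-\mathcal Eu_\zeta$. Then*
$$\frac\pi2\int_{\mathbb R}\frac{\|u_t-u'_t\|_\rho^2}{\sinh^2\pi t}\,dt\ \le\ \delta\ \le\ \frac\pi2\int_{\mathbb R}\Big(\frac{\|\varphi(t)\|_\rho^2}{\sinh^2\pi t}+\frac{\|\varphi(t+i/2)^*\|_\sigma^2}{\cosh^2\pi t}\Big)dt.\tag{3.4}$$

*Proof.* For $s>0$ consider the scalar product
$$(Y,X)_s=\operatorname{Tr}Y^*\sigma X+s\operatorname{Tr}Y^*X\rho,\qquad (Y,Y)_s=\|Y^*\|_\sigma^2+s\|Y\|_\rho^2 .$$
Let $X_s$ solve $\sigma X_s+sX_s\rho=\rho$. Then $(Y,X_s)_s=\operatorname{Tr}Y^*\rho$ for all $Y$. Diagonalizing $\rho$ and $\sigma$, we find
$$D(\rho\|\sigma)=\int_0^\infty\Big((X_s,X_s)_s-\frac1{1+s}\Big)ds .$$

Define $X_s'$ in the same way from $\rho_1,\sigma_1$. For $Y$ acting on $\mathcal H_1$ we have $(Y,X_s)_s=(Y,X'_s)_s$. Thus $X'_s$ is the orthogonal projection of $X_s$ onto the operators on $\mathcal H_1$. It follows that
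$$\int_0^\infty s\|X_s-X'_s\|_\rho^2\,ds\le\delta=\int_0^\infty(X_s-X_s',X_s-X_s')_s\,ds\le\int_0^\infty(X_s-\mathcal EX_s,X_s-\mathcal EX_s)_s\,ds .$$

The map $\mathcal D:Y\mapsto\sigma Y\rho^{-1}$ is diagonalizable with positive eigenvalues. We have $X_s=(\mathcal D+s)^{-1}1$ and $u_\zeta=\mathcal D^{i\zeta}1$. Hence
$$\int_0^\infty s^{it}\Big(X_s-\frac1{1+s}\Big)ds=\frac{i\pi(u_t-1)}{\sinh\pi t},\qquad\int_0^\infty s^{it-1/2}X_s\,ds=\frac{\pi u_{t+i/2}}{\cosh\pi t},$$
and likewise for $X'_s$. Now apply Plancherel's theorem for the Mellin transform. Use the first formula for the terms with the weight $s$, and the second for the remaining term. This gives (3.4). $\square$

*Proof of the lower bound in Theorem 2.1.* Let $\mathcal H_1$ and $\mathcal H_2$ be the spaces of $AB$ and $C$. Fix $y\in A$ and $x\in C$, and take
$$\sigma=q^{-2}\sum_{U\in\mathcal U_y}U\rho U^*=q^{-1}1_y\otimes\rho_{\Lambda\setminus y}.$$
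By the chain rule and strong subadditivity,
$$\delta=I(y:C\,|\,AB\setminus y)\le I(A:C|B).$$

Every $U\in\mathcal U_y$ commutes with $\sigma$, so $U(-\beta t)=u_t^*Uu_t$. For $W\in\mathcal U_x$ this gives
$$[W,U(-\beta t)]=u_t^*U[W,u_t]-u_t^*[W,u_t]\,U(-\beta t).$$
Since $W$ commutes with $u_t'$, two applications of (3.2) yield
$$\|[W,U(-\beta t)]\|_\rho\le K\|[W,u_t-u'_t]\|_\rho\le K\|u_t-u'_t\|_\rho .$$
Insert this into the left inequality of (3.4), and use $\sinh^{-2}\pi t\ge4e^{-2\pi|t|}$. We obtain $cG(y,x)\le\delta$. $\square$

## 4. The upper bound

For a site $x$ put $\mathcal E_xY=\operatorname{Tr}_{>x}(Y\rho_{>x})$, where $\rho_{>x}$ is the marginal on the sites to the right of $x$. This map is unital and completely positive.

**Lemma 4.1.** *For every operator $Y$,*
$$\|Y-\mathcal E_nY\|_\rho\le K\sum_{x\in C}\sum_{W\in\mathcal U_x}\|[W,Y]\|_\rho .$$

*Proof.* By (3.3), $\rho$ is comparable to a state that factorizes across the bond $(x,x+1)$. Taking marginals, we get $\rho\asymp\rho_{\le x}\otimes\rho_{>x}$. In the norm of this product state $\mathcal E_x$ is a contraction. Hence $\|\mathcal E_xY\|_\rho\le K\|Y\|_\rho$, uniformly in $x$.

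Let $Y_x$ be the average of $W^*YW$ over $\mathcal U_x$. It acts trivially at $x$, so $\mathcal E_xY_x=\mathcal E_{x-1}Y_x$. Therefore
$$Y-\mathcal E_nY=\sum_{x\in C}(\mathcal E_x-\mathcal E_{x-1})(Y-Y_x).$$
Finally, $Y-Y_x$ is the average of $W^*[W,Y]$. $\square$

*Proof of the upper bound in Theorem 2.1.* Let $V$ consist of the terms that straddle the bond $(0,1)$. Let $\sigma=\sigma_A\otimes\sigma_{BC}$ be the Gibbs state of $H-V$. With $\mathcal H_1,\mathcal H_2$ as before,
$$\delta=I(A:C|B)+D(\rho_{BC}\|\sigma_{BC})-D(\rho_B\|\sigma_B)\ge I(A:C|B).$$
We shall prove that
$$\delta\le K\Gamma^{2-2\theta},\qquad\Gamma=\sum_{x\in C}\sum_{W\in\mathcal U_x}\Big(\int_{\mathbb R}e^{-2\pi|\tau|/\beta}\|[W,V(\tau)]\|_\rho^2\,d\tau\Big)^{1/2}.\tag{4.1}$$
This suffices. Indeed, expand $V$ in products of Pauli unitaries on $[1-r,r]$. The Leibniz rule and (3.2) bound $\Gamma$ by $K$ times the double sum in (2.2). Since $\delta\le D(\rho\|\sigma)\le K$, we may assume that $\Gamma\le1$.

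From $\rho\asymp\sigma$ we get $u_t\rho u_t^*\asymp\rho\asymp u_t^*\rho u_t$, uniformly in real $t$. So right multiplication by $u_t$ or $u_t^*$ is uniformly bounded in $\|\cdot\|_\rho$. Moreover,
$$\frac d{dt}\,u_tWu_t^*=i\beta\,u_t[V(-\beta t),W]u_t^* .$$
Consequently
$$\|[W,u_t]\|_\rho+\|[W,u_t^*]\|_\rho\le K\int_{|\tau|\le\beta|t|}\|[W,V(\tau)]\|_\rho\,d\tau .$$

Take $\mathcal E=\mathcal E_n$ in Lemma 3.1. Lemma 4.1 and the Cauchy–Schwarz inequality give
$$\|\varphi(t)\|_\rho+\|\varphi(t)^*\|_\sigma\le K\Gamma\min(1,|t|^{1/2})\,e^{\pi|t|}.\tag{4.2}$$
We also have $\|\varphi(t)\|\le2\|u_t-1\|\le K\min(1,|t|)$. Take the geometric mean of these two bounds, with weights $1-\theta$ and $\theta$. It shows that the first term on the right of (3.4) contributes at most $K\Gamma^{2-2\theta}$.

For the second term, let $b=1/(2\theta)$. In the strip $0\le\operatorname{Im}\zeta\le b$, the function
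$$w(\zeta)=\big(\cosh(\pi\zeta/4b)\big)^{-4b}$$
is holomorphic, and its modulus is comparable to $e^{-\pi|\operatorname{Re}\zeta|}$. The Hilbert–Schmidt norm of $w(\zeta)\sigma^{1/2}\varphi(\zeta)$ is at most $K\Gamma$ on the real axis, by (4.2). It is at most $Ke^{-\pi|\operatorname{Re}\zeta|}$ throughout the strip, by (3.3). The three lines theorem now gives
$$e^{-\pi|t|}\,\|\varphi(t+i/2)^*\|_\sigma\le K\min\big(\Gamma^{1-\theta},e^{-\pi|t|}\big).$$
Hence the second term contributes at most $K\Gamma^{2(1-\theta)^2}$. As $\theta$ is arbitrary, (4.1) follows. $\square$

## 5. The formula for the Markov length

We use the Lieb–Robinson bound in the following form [20, 21]. For every $\mu>0$ there are $v_\mu$ and $K$ such that, for $O$ supported at the site $y$ and $\Omega=\Lambda\cap[y-m,y+m]$,
$$\|O(t)-e^{itH_\Omega}Oe^{-itH_\Omega}\|\le K\|O\|\,e^{\mu(v_\mu|t|-m)}.\tag{5.1}$$
In particular $G(y,x)\le Ke^{-c|x-y|}$. By Theorem 2.1, $I(A:C|B)\le Ke^{-c|B|}$ for every division of $\Lambda$ into three intervals.

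Let $A_m\subset A$ and $C_m\subset C$ consist of the $m$ sites nearest to $B$. The chain rule gives
$$0\le I(A:C|B)-I(A_m:C_m|B)\le I(A\setminus A_m:C|A_mB)+I(A:C\setminus C_m|BC_m)\le Ke^{-cm}.$$
For fixed $m$, the quantity $I(A_m:C_m|B)$ converges as $\Lambda\uparrow\mathbb Z$. Hence the limit $I_n$ exists. By dominated convergence, (2.2) holds for the infinite chain.

We need two further estimates. The function $Q$ is bounded and uniformly Lipschitz in $t$. It therefore stays above half of its value $Q(0,n;t)$ on an interval of length $cQ(0,n;t)$, whence
$$Q(0,n;t)^2\le Ke^{2\pi|t|/\beta}G(0,n).\tag{5.2}$$
Next, apply (3.3) at both ends of an interval $\Omega$. The marginal of $\omega$ on $\Omega$ then satisfies
$$\omega_\Omega\ge c\,\frac{e^{-\beta H_\Omega}}{\operatorname{Tr}e^{-\beta H_\Omega}}\ge ce^{-a|\Omega|},\qquad a=\log q+2\beta J.\tag{5.3}$$

*Proof of Theorem 2.2.* We have $I_n\ge cG(0,n+1)$. On the other hand, if $G(0,m)\le Ke^{-\kappa m}$ with $\kappa>0$, then (2.2) gives $I_n\le Ke^{-(1-\theta)\kappa n}$ for every $\theta$. This proves (2.3).

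Statement (c) implies (b), because
$$G(0,n)\le KR(n,Ln)^2+Ke^{-2\pi Ln/\beta}$$
for every $L$. Clearly (b) implies (a).

Assume (a), and fix $L$ and $M\ge1$. Let $Z=[U(t),W]$ with $U\in\mathcal U_0$, $W\in\mathcal U_n$ and $|t|\le Ln$. By (2.3) and (5.2), $\|Z\|_\omega$ is superexponentially small, uniformly in these $t$. Approximate $Z$ on $\Omega=[-m,m]$ by (5.1), and apply (5.3) to the approximant. We obtain
$$\|Z\|\le Ke^{am}\big(\|Z\|_\omega+e^{\mu(v_\mu Ln-m)}\big).$$
Choose $\mu=a+1$ and $m=\lceil(\mu v_\mu L+M)n\rceil$. Then $\|Z\|\le Ke^{-Mn}$, which proves (c). $\square$

## 6. Generic interactions

Condition (c) is unchanged when $h$ is multiplied by a positive number, so we may take $\beta=1$ and $h$ small. We pass from (c) to a static correlation function that depends analytically on $h$. Let $\nu_x=1-|0\rangle\langle0|$ at the site $x$, and put
$$f_n(h)=\omega\big([H,[H,\nu_0]]\,\nu_n\big).$$
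The double commutator is a local operator.

**Lemma 6.1.** *If $\xi=0$, then $f_n(h)$ decays superexponentially.*

*Proof.* Put $O=[H,\nu_0]$ and $k(t)=\omega([O(t),\nu_n])$. For large $n$ we have $k(0)=k'(0)=0$, so $|k(t)|\le Kt^2$. We claim that
$$f_n=\frac\pi2\int_{\mathbb R}\frac{k(t)}{\sinh^2\pi t}\,dt.\tag{6.1}$$
In finite volume, expand both $k$ and $f_n$ in an eigenbasis of $H$. Then $f_n$ is obtained from $k(t)$ by replacing each $e^{iEt}$ with $E/(1-e^E)$. Thus (6.1) follows from
$$\frac E{1-e^E}=\frac E2-1-\frac\pi2\int_{\mathbb R}\frac{1-\cos Et}{\sinh^2\pi t}\,dt .$$
It passes to the infinite chain by dominated convergence.

By (c) and the Leibniz rule, $\epsilon_n=\sup_{|t|\le Ln}|k(t)|$ is superexponentially small. Formula (6.1) gives $|f_n|\le K\epsilon_n^{1/2}+Ke^{-2\pi Ln}$, and $L$ is arbitrary. $\square$

**Lemma 6.2.** *For $\lambda>0$, the sequence $f_n(\lambda h^0)$ does not decay superexponentially.*

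*Proof.* The interaction $h^0$ preserves the order of the nonzero labels along an open chain. In the sector with $p$ occupied sites it is the XX Hamiltonian tensored with the identity on $(\mathbb C^{q-1})^{\otimes p}$. So the operators $\nu_x(t)$ have the correlations of free fermions with dispersion $\varepsilon=\lambda(z+z^{-1})$, $|z|=1$, and occupation number $(1+e^\varepsilon/(q-1))^{-1}$. For $n>2$, Wick's theorem gives
$$f_n=2(F_1^2-F_0F_2),\qquad F_m=\oint_{|z|=1}\frac{z^n\varepsilon(z)^m}{1+e^{\varepsilon(z)}/(q-1)}\,\frac{dz}{2\pi iz}.$$

The poles of the integrand lie at $\varepsilon(z)=\log(q-1)+i\pi(2j+1)$. For each integer $j$ there is one simple pole in the unit disc, and its modulus decreases strictly with $|2j+1|$. Shrink the contour past the outermost pair $z_0,\bar z_0$, and write $\varepsilon_0=\varepsilon(z_0)$. Then
$$F_m=2\operatorname{Re}\big(\alpha z_0^n\varepsilon_0^m\big)+o(|z_0|^n),\qquad\alpha\neq0 .$$
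Since $|\operatorname{Im}\varepsilon_0|=\pi$, we obtain $f_n\sim8\pi^2|\alpha|^2|z_0|^{2n}$. $\square$

The next lemma is a standard cluster expansion estimate. We include the proof because $h$ need not be self-adjoint.

**Lemma 6.3.** *There is $\epsilon>0$ with the following property. If $h$ is any operator on $r+1$ sites with $\|h\|<\epsilon$, then $\operatorname{Tr}e^{-H_\Lambda}\ne0$, and*
$$|\operatorname{Tr}Ye^{-H_\Lambda}|\le2\cdot4^{|X|}\,\|Y\|\,|\operatorname{Tr}e^{-H_\Lambda}|$$
*for every $Y$ supported on an interval $X\subset\Lambda$.*

*Proof.* Group the monomials in the Taylor series of $e^{-H_\Lambda}$ according to the set $\mathcal T$ of terms they contain. The sum over one group has norm at most $(e^\epsilon-1)^{|\mathcal T|}$. It factorizes over the connected components of $\mathcal T$, and each component covers an interval. Choose $\epsilon$ so that $\kappa=2(e^\epsilon-1)^{1/(r+1)}\le1/8$. Then the sets $\mathcal T$ that cover exactly a given interval of length $l$ have total norm at most $\kappa^l$.

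Let $z(\Lambda)$ be the normalized trace of $e^{-H_\Lambda}$, for an arbitrary finite set $\Lambda$. Separating the component that contains a site $x$, we get
$$|z(\Lambda)-z(\Lambda\setminus x)|\le\sum_{\Omega}\kappa^{|\Omega|}\,|z(\Lambda\setminus\Omega)|,$$
where the sum runs over intervals with $x\in\Omega\subset\Lambda$. Since $\sum_ll\kappa^l2^{l-1}<1/2$, induction on $|\Lambda|$ gives $|z(\Lambda)/z(\Lambda\setminus x)-1|\le1/2$.

In the trace containing $Y$, separate the components that meet $X$. Together with $X$ they cover an interval $\Omega$, with $i$ extra sites on the left and $j$ on the right. Their contribution to the normalized trace is at most
$$\|Y\|\,2^{|X|}\kappa^{i+j}|z(\Lambda\setminus\Omega)|\le\|Y\|\,4^{|X|}(2\kappa)^{i+j}|z(\Lambda)| .$$
Summing over $i,j\ge0$ completes the proof. $\square$

*Proof of Theorem 2.3.* Fix $h_*=\lambda h^0$ with $\lambda>0$ and $\|h_*\|<\epsilon$. Let $d\in\mathcal S$ be nonzero. By Lemma 6.3 and Vitali's theorem, $f_n(h_*+\zeta d)$ extends holomorphically to the convex domain $\{\zeta\in\mathbb C:\|h_*+\zeta d\|<\epsilon\}$. It is bounded there by $K^n$.

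Suppose that $|f_n|^{1/n}\to0$ on a set of real $\zeta$ of positive measure. By Egorov's theorem, the convergence is uniform on a compact subset of positive length not containing $0$. Such a set has positive harmonic measure as seen from $0$. The two constants theorem then gives $|f_n(h_*)|^{1/n}\to0$, which contradicts Lemma 6.2.

Integrating in polar coordinates about $h_*$, we see that the Borel set of $h\in\mathcal S$ with $\|h\|<\epsilon$ and $|f_n(h)|^{1/n}\to0$ is null. By Lemma 6.1, it contains every $h$ in this ball that satisfies (c). The interactions satisfying (c) form a cone, so they form a null set. Theorem 2.2 completes the proof. $\square$

## 7. Interactions with a conserved charge

*Proof of Theorem 2.4.* Choose $p\ge0$ such that
$$\operatorname{Tr}e^{-\beta(H_\Omega-E_\Omega)}\le Ke^{p|\Omega|}$$
for all intervals $\Omega$. The value $p=\log q+2\beta J$ is always admissible. Let $P_\Omega$ be the projection onto the empty state of $\Omega$. By (5.3), $\omega(P_\Omega)\ge ce^{-p|\Omega|}$.

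Put $b_x=|0\rangle\langle1|$ at the site $x$, and $Z=[b_x,b_0^*(-t)]$. The number $a(x,t)=\langle\emptyset|Z|\emptyset\rangle$ is the amplitude for a magnon to travel from $0$ to $x$ in time $t$. Under the weights $|a(x,t)|^2$, the ratio $x/t$ converges in law to $\varepsilon'(k)$ with $k$ uniform on the circle. Fix $0<v<v_*$. For a suitable sign of $t$ we then have
$$\sum_{x>n}|a(x,t)|^2\ge c\qquad\text{for } n/v\le|t|\le n/v+1\text{ and large }n .$$

Take $\mu\ge2p+1$, $m=\lceil3v_\mu(n/v+1)\rceil$ and $\Omega=[-m,m]$. Define $Z_\Omega$ and $a_\Omega$ with the dynamics of $H_\Omega$. By (5.1), both $\|Z-Z_\Omega\|$ and the $\ell^2$ norm of $a-a_\Omega$ are at most $Ke^{-2\mu m/3}$. Hence $|a_\Omega(x,t)|^2\ge c/m$ for some $x$ with $n<x\le m$.

The operator $Z_\Omega$ conserves the charge, and the empty state is the only state of $\Omega$ with charge zero. Therefore $Z_\Omega^*Z_\Omega\ge|a_\Omega(x,t)|^2P_\Omega$. Since $2\mu/3>p$, for large $n$ we obtain
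$$\|Z\|_\omega\ge cm^{-1/2}e^{-pm}-Ke^{-2\mu m/3}\ge c'm^{-1/2}e^{-pm}.$$
Thus $\sum_{n<x\le m}Q(0,x;-t)\ge ce^{-2pm}/m$. Integrate over the unit interval of times and use (2.2). This gives
$$I_n\ge cm^{-2}\exp\Big(-\frac{2\pi n}{\beta v}-2pm\Big).$$
The first statement follows. Letting $v\uparrow v_*$, we also get
$$\frac1{\xi(\beta)}\le\frac{2\pi/\beta+6pv_\mu}{v_*}.$$

Under the additional hypothesis we may take $p=-\log(1-e^{-\beta\Delta})$. For large $\beta$ we may then take $\mu=2$. Since $\beta p\to0$, we obtain (2.4). $\square$

## 8. Examples

Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices. The two chains below are quadratic in the Jordan–Wigner Majorana operators, of which there are two per site. Linear combinations $\gamma(\mathbf a)$ of these operators evolve by a real orthogonal group $e^{it\mathsf h}$. Let $\Pi_x$ project onto the two coordinates of the site $x$. Using the Hilbert–Schmidt norm, put
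$$m(y,x;t)=\|\Pi_xe^{it\mathsf h}\Pi_y\|_2^2,\qquad G_1(y,x)=\int_{\mathbb R}e^{-2\pi|t|/\beta}m(y,x;t)\,dt .$$
We claim that
$$cG_1(0,n+1)\le I_n\le K\Big(\sum_{y=0,1}\sum_{x>n}\Big(\sum_{x'\ge x}G_1(y,x')\Big)^{1/2}\Big)^{2-2\theta}.\tag{8.1}$$

The upper bound follows from (4.1). Indeed, $V(\tau)$ is quadratic. Deleting its coordinates at the sites $x'\ge x$ leaves an operator that commutes with $\mathcal U_x$, and changes it in norm by at most $K\big(\sum_{y,x'}m(y,x';\tau)\big)^{1/2}$.

For the lower bound, write $\mathsf Z_0(t)=-i\gamma(\mathbf a)\gamma(\mathbf b)$ with $\mathbf a,\mathbf b$ real and orthonormal. Conjugation by $\mathsf Z_x$ reverses the coordinates at $x$. With $\Pi=\Pi_x$, it changes the coefficient $\mathbf a\wedge\mathbf b$ by
$$-2\big(\Pi\mathbf a\wedge\Pi^\perp\mathbf b+\Pi^\perp\mathbf a\wedge\Pi\mathbf b\big).$$
The squared norm of this bivector is at least $4m-2m^2$, where $m=m(0,x;t)$. The fermion occupation numbers are bounded away from $0$ and $1$, so Wick's theorem gives $Q(0,x;t)\ge cm$ whenever $m\le1$.

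The function $m$ is Lipschitz, vanishes at $t=0$, and is at most $2$. If it first reaches $1$ at a time $t_1$, then the interval just before $t_1$ contributes at least $ce^{-2\pi|t_1|/\beta}$ to $G$. Up to a constant, this dominates the contribution of all later times to $G_1$. Hence $G\ge cG_1$, and (8.1) follows.

By Plancherel's theorem,
$$G_1(y,x)=\frac1{2\pi}\sum_\pm\int_{\mathbb R}\big\|\Pi_x(\mathsf h-E\pm i\pi/\beta)^{-1}\Pi_y\big\|_2^2\,dE .$$
In both examples, a unitary acting within each site turns $\mathsf h$ into a Jacobi matrix $T$ or into $T\oplus(-T)$.

Let the couplings be bounded, stationary and ergodic, with the off-diagonal entries of $T$ bounded away from zero. For non-real $z$, the Green function of $T$ is a product of Weyl functions. By the ergodic theorem it decays almost surely at the rate $\ell(z)$, the Lyapunov exponent per spin site [22]. The normalized logarithms of its modulus are harmonic and locally uniformly bounded, so the convergence is locally uniform in $z$. Large $|E|$ is controlled by the Neumann series. Laplace's method and (8.1) now give, almost surely,
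$$\frac1{\xi(\beta)}=-\lim_{n\to\infty}\frac1n\log I_n=2\min_{E\in\mathbb R}\ell\Big(E+\frac{i\pi}\beta\Big).\tag{8.2}$$

### 8.1 The XX chain

Let
$$H=\sum_x\Big(\frac J2(\mathsf X_x\mathsf X_{x+1}+\mathsf Y_x\mathsf Y_{x+1})+g_x\mathsf Z_x\Big),\qquad J>0.$$
The matrix $T$ has hopping $J$ and diagonal entries $2g_x$. For a constant field $g$, the exponent is determined by $2J\cosh(\ell+ik)=z-2g$. Taking imaginary parts, we obtain from (8.2)
$$\frac1\xi=2\operatorname{arcsinh}\frac{\pi}{2J\beta}.$$
This does not depend on the field. As $\beta\to\infty$ we have $\xi\sim\beta v_*/2\pi$ with $v_*=2J$, so the constant in (2.4) is sharp.

For bounded, nonconstant, independent and identically distributed fields, $\ell$ is bounded below by a positive constant [22]. In that case the Markov length stays bounded as the temperature tends to zero.

### 8.2 The transverse-field Ising chain

Let $H=-\sum_x(J\mathsf X_x\mathsf X_{x+1}+g\mathsf Z_x)$ with $J,g>0$. The matrix $T$ has zero diagonal and alternating off-diagonal entries $2g$, $2J$. Put
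$$a=\min(J,g),\qquad b=\max(J,g),\qquad d_\pm=b\pm a,\qquad\tau=\pi/2\beta .$$
At $z=2\zeta$ we have $2ab\cosh(\ell+ik)=a^2+b^2-\zeta^2$. Equivalently,
$$4ab\cosh\ell=|\zeta^2-d_-^2|+|\zeta^2-d_+^2| .$$

For $\operatorname{Im}\zeta=\tau$, set $s=|\zeta|^2\ge\tau^2$. The right side is the sum of the distances in the plane from $(s,0)$ to the points $(d_-^2,2\tau d_-)$ and $(d_+^2,-2\tau d_+)$. This is a convex function of $s$. Its unconstrained minimum is $4b\sqrt{a^2+\tau^2}$, attained at $s=b^2-a^2$. Therefore
$$\frac1\xi=\begin{cases}2\operatorname{arcsinh}\dfrac\tau a,&\tau^2\le b^2-a^2,\\[2mm]2\operatorname{arccosh}\dfrac{a^2+b^2+\tau^2}{2ab},&\tau^2\ge b^2-a^2 .\end{cases}$$

At high temperature, $\xi$ is half the fermionic correlation length $1/\ell(i\pi/\beta)$. For $J\ne g$, the latter stays bounded as $\beta\to\infty$, whereas $\xi\sim a\beta/\pi$. The second derivative of $\xi$ jumps at the temperature $\frac2\pi\sqrt{|J^2-g^2|}$, although the free energy is analytic there.
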